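\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[them]{Remark}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\law}{Law}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leqc}{\preceq_{C}}
\newcommand{\curt}{\mathrm{Curt}}
\newcommand{\LIM}{\mathrm{LimCurt}}
\newcommand{\Mart}{\mathrm{Mart}}

\title[Curtain martingales]{A martingale Brenier theorem for arbitrary peacocks, and two counterexamples on limit curtain processes}
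\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every right-continuous peacock on the real line is the family of marginals of a martingale whose infinitesimal transitions are left-curtain couplings. Only first moments are assumed. These curtain martingales are exactly the solutions of a martingale transport problem with a continuum of marginals, and they all have the same jump and diffusion intensities. We also answer two questions of Juillet on Markov compositions of curtain couplings. Every Skorokhod limit of such compositions is a curtain martingale, but one peacock has no limit at all and another has a continuum of Markovian limits. Hence the conjecture that there is exactly one Markovian limit fails in both directions.
\end{abstract}
\maketitle

\section*{Introduction}

Two real probability measures in convex order have a distinguished martingale coupling, the left-curtain coupling of Beiglb\"ock and Juillet \cite{BJ}. It exists for all marginals and solves a whole family of martingale transport problems at once. This result is known as the martingale Brenier theorem, see also \cite{HT}. A \emph{peacock} \cite{HPRY} is a family $[\mu]=(\mu_t)_{t\in[0,1]}$ that increases in the convex order, and by Kellerer's theorem \cite{Ke} it is the family of marginals of a martingale. Can this martingale be chosen so that its transition from $t$ to $t+\dd t$ is a curtain coupling?

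Juillet \cite{Ju14,Ju18} and Henry-Labord\`ere, Tan and Touzi \cite{HTT} approached this question by composing curtain couplings along a partition of $[0,1]$ and letting the mesh tend to zero. The limits in the Skorokhod topology are called \emph{limit curtain processes}. In \cite{HTT} the marginals have smooth positive densities subject to a shape condition. The limit is then a martingale with downward jumps that solves a transport problem in continuous time. Bayraktar, Deng and Norgilas \cite{BDN} treat supermartingales under assumptions of the same kind. Juillet proves convergence for uniform marginals and for analytic families of finitely supported marginals, and he finds non-Markovian limits. He asks in \cite[\S3.6]{Ju14} whether every right-continuous peacock has a limit curtain process, and conjectures that exactly one of them is Markovian. A statement of this type for the quantile coupling was later proved by Boubel and Juillet \cite{BoJ}. Two other constructions apply to general peacocks, but they answer different questions: the martingales of Lowther \cite{Lo} jump as little as possible, and the shadow martingales of Br\"uckerhoff, Huesmann and Juillet \cite{BHJ} optimise the laws of the pairs $(X_0,X_t)$.

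Our main result, Theorem \ref{main}, is a martingale Brenier theorem for \emph{every} right-continuous peacock. We call a martingale with marginals $[\mu]$ a \emph{curtain martingale} if its jump and diffusion intensities are the limit of the sums of curtain couplings along a sequence of partitions. We prove that curtain martingales exist, that they are exactly the minimisers of a transport problem of the type considered in \cite{HTT}, and that their intensities are unique. Every limit curtain process is one of them.

The compositions themselves behave worse than expected. In Theorem \ref{empty} we give a right-continuous peacock for which they are tight along no sequence of partitions. In Theorem \ref{many} we give a continuous peacock with a continuum of Markovian limit curtain processes. Thus the answer to Juillet's question is negative and both halves of his conjecture are false. According to Theorem \ref{main}, existence is restored if one allows perturbations of the chains whose total size tends to zero, and uniqueness holds for the intensities. We do not claim that a curtain martingale can always be chosen Markovian.

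Let us explain the proof of existence. General existence theorems for martingale transport in continuous time, such as those of \cite{GTT}, require a cost that is semicontinuous for a weak topology. Our costs are not, because a rapid continuous rise may be cheaper than the upward jump to which it converges. We show that this is the only obstruction: no cost is lost if the limit never jumps upwards over mass. We then remove such jumps. In a curtain coupling a rising particle cannot overtake a slow particle without meeting it, and at the meeting the two can exchange their futures. Suitable exchanges break almost all the bad jumps and hardly change the law. Baire's theorem then gives a limit with no bad jump at all. Exchanging futures at a meeting point is a familiar operation, see for instance \cite{BCH}, and a similar use of Baire's theorem is classical for differential inclusions \cite{Ce}. Both counterexamples exploit the fact, used in \cite[\S3.5]{Ju14}, that downward curtain transitions reverse the order.

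Section \ref{reminders} contains reminders and the definition of the intensities. Section \ref{existence} is devoted to the main theorem. Section \ref{counter}, which does not depend on Section \ref{existence}, contains the counterexamples and two open questions.

\section{Reminders about curtain couplings and peacocks}\label{reminders}

\subsection{Shadows and the curtain coupling}
All measures on $\R$ are finite and have a finite first moment. We write $\leqc$ for the convex order. If there is a measure $\eta$ with $\alpha\leqc\eta\leq\nu$, there is a smallest one for $\leqc$, called the \emph{shadow} $S^\nu(\alpha)$. For $\mu\leqc\nu$, the \emph{curtain coupling} $\curt(\mu,\nu)$ is the martingale coupling that sends $\mu|_{]-\infty,x]}$ to its shadow in $\nu$ for every $x$ \cite[Lemma 4.6 and Theorem 4.18]{BJ}. The same then holds for open half-lines. We use four facts.
\begin{enumerate}
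\item[(S1)] One has $S^\nu(\alpha+\beta)=S^\nu(\alpha)+S^{\nu-S^\nu(\alpha)}(\beta)$, and $S^\nu(\alpha)=\alpha$ if $\alpha\leq\nu$. The shadow of an atom is the part of $\nu$ between two quantiles \cite[Example 4.7 and Theorem 4.8]{BJ}.
\item[(S2)] Let $\alpha$ be carried by $[a,b]$. On $]b,\infty[$ the shadow $S^\nu(\alpha)$ is a leftmost part of $\nu|_{]b,\infty[}$, and on $]-\infty,a[$ it is a rightmost part of $\nu|_{]-\infty,a[}$ \cite[Lemma 2.3]{Ju14}.
\item[(S3)] If $(x,y)$ and $(x',y')$ are in the support of a curtain coupling and $x<x'$, then $y'$ is not strictly between $x$ and $y$ \cite[Lemma 2.13]{Ju14}.
\item[(S4)] Let $\varphi$ be bounded, continuous and non-increasing, and let $\psi$ be convex and Lipschitz. Then $\curt(\mu,\nu)$ minimises $\int\varphi(x)\psi(y)\,\dd\pi$ among martingale couplings of $\mu$ and $\nu$.
\end{enumerate}
For $\varphi=\one_{]-\infty,a]}$ the last fact follows from the definition, and the general case follows by integration in $a$.

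\subsection{Peacocks and limit curtain processes}
Throughout, $[\mu]=(\mu_t)_{t\in[0,1]}$ is a weakly right-continuous family of probability measures that is non-decreasing for $\leqc$. Such a family is uniformly integrable. Let $X$ be the canonical process on the Skorokhod space $D([0,1])$, and let $\Mart([\mu])$ be the set of laws under which $X$ is a martingale with $\law(X_t)=\mu_t$ for every $t$.

A partition is a finite set $\sigma\subseteq[0,1]$ containing $0$ and $1$. Its mesh is $|\sigma|$ and the successor of $t\in\sigma$ is $t^+$. We denote by $P^{\mu,\sigma}$ the law of the Markov process that is constant on every $[t,t^+[$ and satisfies $\law(X_t,X_{t^+})=\curt(\mu_t,\mu_{t^+})$. The set $\LIM([\mu])$ of \emph{limit curtain processes} consists of the weak limits, for the Skorokhod topology, of sequences $P^{\mu,\sigma_n}$ with $|\sigma_n|\to0$. It is contained in $\Mart([\mu])$ \cite[Proposition 3.4]{Ju14}. As in \cite{Ju14,Ke}, a process is Markovian if for every $t$ its past and future are independent given $X_t$.

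For $Q\in\Mart([\mu])$, let $Q^\sigma$ be the law of the process equal to $X_t$ on $[t,t^+[$ for $t\in\sigma$, and to $X_1$ at time $1$. Then $Q^\sigma\to Q$ as $|\sigma|\to0$ \cite[Section 12]{Bi}.

\subsection{The characteristic measure}
Put $\varphi_0(x)=-\tanh x$ and $\psi_0(x)=\sqrt{1+x^2}$. Let $\Psi$ be the set of $C^2$ functions with $0\leq\psi''\leq C\psi_0''$ for some $C$. Let $\Phi$ be the set of bounded Lipschitz functions on $[0,1]\times\R$ with $C\varphi_0'\leq\partial_x\varphi\leq0$ for some $C$. We set
$$B_\psi(x,y)=\psi(y)-\psi(x)-\psi'(x)(y-x),\qquad B=B_{\psi_0}.$$
We have $0<B(x,y)\leq2|y-x|$ for $x\neq y$. For $\psi\in\Psi$ the ratio $B_\psi/B$, extended by $\psi''/\psi_0''$ on the diagonal, is bounded and continuous.

\begin{defi}
The \emph{characteristic measure} of a martingale law $P$ is the measure $\Gamma_P$ on $[0,1]\times\R^2$ given by
$$\int f\,\dd\Gamma_P=\E\Big[\sum_{t>0}f(t,X_{t-},X_t)B(X_{t-},X_t)+\frac12\int_0^1f(t,X_t,X_t)\psi_0''(X_t)\,\dd[X]^c_t\Big].$$
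For $(\varphi,\psi)\in\Phi\times\Psi$ we define the cost
$$J_{\varphi,\psi}(P)=\int\varphi(t,x)\frac{B_\psi}{B}(x,y)\,\dd\Gamma_P(t,x,y).$$
\end{defi}

Off the diagonal, $\Gamma_P/B$ is the expected number of jumps from $\dd x$ to $\dd y$ during $\dd t$. On the diagonal, $\Gamma_P$ records the continuous quadratic variation. The weight $B$ makes the measure finite. Indeed, by It\^o's formula the process
$$A^\psi_t=\psi(X_t)-\psi(X_0)-\int_0^t\psi'(X_{s-})\,\dd X_s$$
is non-decreasing and $J_{\varphi,\psi}(P)=\E\int\varphi(t,X_{t-})\,\dd A_t^\psi$. By localisation, $\E A^\psi_T=\E\psi(X_T)-\E\psi(X_0)$ for every stopping time $T\leq1$. In particular, for $P\in\Mart([\mu])$ the time marginal of $\Gamma_P$ is the finite measure $m$ with $m(\{0\})=0$ and
$$m(]s,t])=\int\psi_0\,\dd\mu_t-\int\psi_0\,\dd\mu_s.$$
We denote by $\D$ the set of atoms of $m$ and by $m^c$ its diffuse part. As $\psi_0$ is strictly convex, $\D$ is the set of discontinuities of $[\mu]$.

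\begin{lem}\label{cont}
Let $P$, $P'$ and $P_n$ be martingale laws with marginals $\mu_0$ and $\mu_1$ at times $0$ and $1$.
\begin{enumerate}
\item[(a)] If $P$ and $P'$ have the same costs $J_{\varphi,\psi}$, then $\Gamma_P=\Gamma_{P'}$.
\item[(b)] $\Gamma_{P_n}\to\Gamma_P$ weakly if and only if $J_{\varphi,\psi}(P_n)\to J_{\varphi,\psi}(P)$ for all $(\varphi,\psi)$.
\item[(c)] This holds if $P_n\to P$ for the Skorokhod topology.
\end{enumerate}
\end{lem}
\begin{proof}
1. The functions $\varphi B_\psi/B$ separate finite measures. Indeed, by taking differences we may use any smooth compactly supported $\varphi$ and $\psi$. If their supports in space are disjoint we obtain $\varphi(t,x)\psi(y)/B(x,y)$, and these functions determine a measure on $\{x\neq y\}$. The choice $\psi=\psi_0$ gives its $(t,x)$-marginal, and hence its restriction to $\{x=y\}$. This proves (a).

2. For (b) it remains to check tightness. Let $T=\inf\{t:|X_t|>R\}$. The mass of $\Gamma_{P_n}$ outside $[0,1]\times[-R,R]^2$ is at most
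$$\E\big[4|X_T|+\psi_0(X_1)-\psi_0(X_T);\,T\leq1\big]\leq6\,\E\big[|X_1|;\,T\leq1\big].$$
Since $\P(T\leq1)\leq\E|X_1|/R$, this tends to zero uniformly in $n$ as $R\to\infty$.

3. We use \cite[Theorem VI.6.22]{JS}: if $(H^n,Z^n)$ converges in law for the Skorokhod topology and the semimartingales $Z^n$ are predictably uniformly tight, then $(H^n,Z^n,\int H^n_-\,\dd Z^n)$ converges to the corresponding triple. Martingales bounded in $L^1$ satisfy this condition by Burkholder's weak type inequality, and so do increasing processes bounded in $L^1$. A first application gives the convergence in law of $(X,A^\psi)$, and a second one that of $\int\varphi(t,X_{t-})\,\dd A^\psi_t$. These variables are dominated by $\|\varphi\|_\infty A^\psi_1$. The variables $A_1^\psi$ are non-negative and converge in law to a variable with the same mean, so they are uniformly integrable. This proves (c).
\end{proof}

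Fact (S4), applied to every step, gives $J_{\varphi,\psi}(P^{\mu,\sigma})\leq J_{\varphi,\psi}(Q^\sigma)$. With Lemma \ref{cont} we obtain
\begin{equation}\label{upper}
\limsup_{|\sigma|\to0}J_{\varphi,\psi}(P^{\mu,\sigma})\leq J_{\varphi,\psi}(Q)\qquad\text{for every }Q\in\Mart([\mu]).
\end{equation}

\section{The curtain martingales of a peacock}\label{existence}

\subsection{Definitions and main theorem}

\begin{defi}
An element $P$ of $\Mart([\mu])$ is a \emph{curtain martingale} if, for some partitions with $|\sigma_n|\to0$, the measures
$$\Gamma_{P^{\mu,\sigma_n}}=\sum_{t\in\sigma_n\setminus\{1\}}\delta_{t^+}\otimes\big(B\cdot\curt(\mu_t,\mu_{t^+})\big)$$
converge weakly to $\Gamma_P$. An element $P$ is \emph{skip-free} if, almost surely, $\mu_t(]X_{t-},X_t[)=0$ at every time $t\notin\D$ with $X_{t-}<X_t$.
\end{defi}

Being skip-free is a property of $\Gamma_P$. For a continuous peacock whose marginals have support $\R$, it means that all jumps go downwards.

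\begin{defi}
An \emph{$\eps$-chain} on a partition $\sigma$ is a family $(U_t,V_t)_{t\in\sigma}$, adapted to a filtration $(\G_t)_{t\in\sigma}$, such that $U_t$ and $V_t$ have law $\mu_t$ and
$$\law(U_t,V_{t^+})=\curt(\mu_t,\mu_{t^+}),\qquad\E(V_{t^+}|\,\G_t)=U_t,\qquad\sum_{t\in\sigma}\E|U_t-V_t|\leq\eps.$$
We extend $U$ to $[0,1]$ as a right-continuous step function.
\end{defi}

Thus an $\eps$-chain makes a curtain transition from $U_t$ to $V_{t^+}$, followed by a small correction from $V_{t^+}$ to $U_{t^+}$. The Markov chain $P^{\mu,\sigma}$ is a $0$-chain.

\begin{them}\label{main}
Let $[\mu]$ be a right-continuous peacock.
\begin{enumerate}
\item[(a)] There exists a curtain martingale. It can be obtained as the limit in law, for the Skorokhod topology, of $\eps$-chains for which $\eps$ and the mesh tend to zero.
\item[(b)] For $P\in\Mart([\mu])$ the following are equivalent:
\begin{enumerate}
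\item[(i)] $P$ is a curtain martingale;
\item[(ii)] $P$ minimises $J_{\varphi,\psi}$ on $\Mart([\mu])$ for every $(\varphi,\psi)\in\Phi\times\Psi$;
\item[(iii)] $P$ minimises $J_{\varphi_0,\psi_0}$ on $\Mart([\mu])$.
\end{enumerate}
\item[(c)] All curtain martingales have the same characteristic measure, and they are skip-free.
\item[(d)] Every limit curtain process is a curtain martingale.
\end{enumerate}
\end{them}

\begin{rem}
Let $c=fB$ with $f$ bounded and continuous, and assume that curtain couplings minimise $\int c\,\dd\pi$ in the problem with two marginals. The proof of \eqref{upper} shows that every curtain martingale minimises $\int f\,\dd\Gamma_P$. For smooth $c$ this integral is
$$\E\Big[\sum_tc(X_{t-},X_t)+\frac12\int_0^1\partial_{yy}c(X_t,X_t)\,\dd[X]^c_t\Big],$$
which is the functional studied in \cite{HK,HTT}. For instance, if $\mu_1$ has compact support, curtain martingales minimise $\E\sum_t(X_t-X_{t-})^3$.
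\end{rem}

The proof of the theorem is given at the end of the section.

\subsection{A compact set of limits}
Let $(U,V)$ be an $\eps$-chain and put $\Delta_t=B(U_t,V_{t^+})$, so that $\E\Delta_t=m(]t,t^+])$. Let $S\leq T$ be stopping times with values in $\sigma$, let $H$ be bounded and $\G_S$-measurable, and let $\psi\in\Psi$. Since $\psi$ is Lipschitz, a telescopic sum gives
\begin{equation}\label{tele}
\E\Big[H\sum_{S\leq t<T}B_\psi(U_t,V_{t^+})\Big]=\E\big[H(\psi(U_T)-\psi(U_S))\big]+O(\eps).
\end{equation}
With $\psi(x)=x$ and then $\psi=\psi_0$ we obtain
\begin{equation}\label{tele2}
\E[H(U_T-U_S)]=O(\eps),\qquad\E B(U_S,U_T)=\E\sum_{S\leq t<T}\Delta_t+O(\eps).
\end{equation}
Let $p$ be the projection on a fixed compact interval and let $s<s'$ be in $\sigma$. We say that $U$ is \emph{$d$-active} on $]s,s']$ if $|p(U_t)-p(U_s)|\geq d$ for some $t\in\,]s,s']$. The function $B$ has a positive lower bound on $\{|p(x)-p(y)|\geq d\}$. Stopping at the first such $t$, we get
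\begin{equation}\label{active}
\P(U\text{ is $d$-active on }]s,s'])\leq C_d\,m(]s,s'])+O(\eps).
\end{equation}

The fine partitions must be chosen so that they see the holes in the supports of the marginals. Put $\T=(\Q\cap[0,1])\cup\D$.

\begin{lem}\label{lusin}
There are partitions $\sigma_n$ with the following properties. Every point of $\T$ belongs to $\sigma_n$ for large $n$. Moreover, if $\lfloor r\rfloor_n$ is the last point of $\sigma_n$ strictly before $r$, then
$$m^c\big(\{r:\mu_r(I)=0<\mu_{\lfloor r\rfloor_n}(I)\}\big)\longrightarrow0$$
for every open interval $I$ with endpoints in $\Q\cup\{+\infty\}$.
\end{lem}
\begin{proof}
Enumerate the intervals as $I_1,I_2,\ldots$ By Lusin's theorem there is a compact set $K$ with $m^c([0,1]\setminus K)<1/n$ on which the indicators of the sets $\{r:\mu_r(I_j)=0\}$, $j\leq n$, are continuous. They are then constant on all subsets of $K$ of diameter at most some $\delta>0$. Take a partition of mesh at most $\delta$ that contains the first $n$ points of $\T$. For each of its intervals $[t,t^+]$ that meets $K$, add the point $\min(K\cap[t,t^+])$. This defines $\sigma_n$. If $r\in K\setminus\sigma_n$, then $\lfloor r\rfloor_n\in K$ and $r-\lfloor r\rfloor_n\leq\delta$, which proves the lemma.
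\end{proof}

We fix these partitions. An \emph{approximating sequence} is a sequence $U^k$ of $\eps_k$-chains on $\sigma_{n_k}$ with $n_k\to\infty$ and $\eps_k\to0$. Let $\OO$ be the set of limits in law, in $\R^\T$, of approximating sequences. As the marginals are fixed, $\OO$ is non-empty and relatively compact, and a diagonal argument shows that it is closed. So it is a compact metrisable space.

By \eqref{tele2} and uniform integrability, every element of $\OO$ is the law of a martingale indexed by $\T$ with marginals $\mu_t$. Since $[\mu]$ is right-continuous, its regularisation on the right has marginals $[\mu]$ and agrees with it on $\T$, as in \cite{HR,BHS}. We therefore regard $\OO$ as a subset of $\Mart([\mu])$.

We also fix an increasing sequence of coarse partitions $\tau_l$ with union $\T$. The intervals $]s,s']$ between consecutive points of $\tau_l$ are its \emph{cells}. A cell is \emph{light} if its $m$-measure is at most $1/l$. At most $l\,m([0,1])$ cells are not light, so we may take $\tau_l$ so fine that their union has $m^c$-measure at most $2^{-l}$. A point of $\D$ lies in a light cell for only finitely many $l$, while $m^c$-almost every time lies in a light cell for all large $l$. Since $m$ is the time marginal of $\Gamma_P$, the following holds almost surely under every $P\in\Mart([\mu])$:
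\begin{equation}\label{cover}
\text{each jump time outside $\D$ lies in a light cell of $\tau_l$ for all large $l$.}
\end{equation}
Below, $o(1)$ refers to $k\to\infty$ with all other parameters fixed, and the index $k$ is often omitted.

\subsection{Removing the upward jumps}

\begin{pro}\label{baire}
The skip-free elements of $\OO$ form a residual subset of $\OO$.
\end{pro}
\begin{proof}
1. \emph{Reduction to a density statement.} Fix rational numbers $a'<a<b<b'$, $\rho>0$ and $0\leq u<v\leq1$ such that $\mu_t(]a,b[)\geq\rho$ for every $t\in[u,v]$. Let $\W_l$ be the set of light cells of $\tau_l$ contained in $]u,v]$, and put
$$Z_l(P)=\sum_{]s,s']\in\W_l}\E_P\min\big(1,(a'-X_s)^+,(X_{s'}-b')^+\big).$$
The sets $O_q=\bigcup_{l\geq q}\{Z_l<1/q\}$ are open in $\OO$. If $P$ belongs to all of them, Fatou's lemma and \eqref{cover} show that, almost surely, there is no $t\in\,]u,v]\setminus\D$ with $X_{t-}<a'$ and $X_t>b'$.

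Now if $t\in\,]0,1[\,\setminus\D$ and $\mu_t(]x,y[)>0$, the continuity of $[\mu]$ at $t$ provides parameters as above with $x<a'$, $b'<y$ and $u<t<v$. There are countably many choices of parameters. It is therefore enough to prove that each $O_q$ is dense.

Let $P\in\OO$ be the limit of $U^k$. Take a finite set $R\subseteq\T$, a Borel map $\chi$ from $\R$ to a finite alphabet, and $0<\eta<1/q$. Along a subsequence of indices $k$, we will construct an approximating sequence $\tilde U^k$ such that
\begin{enumerate}
\item[(A)] the laws of $(\chi(\tilde U^k_r))_{r\in R}$ and $(\chi(U^k_r))_{r\in R}$ differ by at most $\eta$ on every set;
\item[(B)] $\sum_{]s,s']\in\W_l}\P(\tilde U^k_s\leq a',\,\tilde U^k_{s'}\geq b')\leq\eta$ for one fixed $l\geq q$.
\end{enumerate}
By (B), every limit point of $\tilde U^k$ is in $O_q$. By (A), it is as close to $P$ as we wish if $R$ is large, $\eta$ is small, and $\chi$ labels the pieces of a fine subdivision of a large interval and the complement of this interval.

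\smallskip
2. \emph{The exchanges.} A \emph{word} is a sequence of at most $\#R$ letters. Let $W$ be the number of words. Put $d=\min(a-a',b'-b)/3$. The construction depends on integers $L$, $N>LW$, $l$, $k$ and on a number $0<\gamma<d$. We assume that $R\subseteq\tau_l\subseteq\sigma_{n_k}$.

Take $N$ independent copies $(U^\alpha,V^\alpha)$ of the $k$-th chain, called \emph{tracks}. To every word we assign $L$ tracks, called its \emph{shelters}. The remaining $N-LW$ tracks are \emph{ordinary}. At time $0$ we place one particle on each track. A particle follows its track until it exchanges tracks with another particle. Its position at time $t$ is the value $U^\alpha_t$ of the track that it occupies after the possible exchange at time $t$. Its word in the cell $]s,s']$ is the list of the values of $\chi$ at its positions at the times of $R\cap[0,s]$.

Exchanges take place only in the cells $]s,s']\in\W_l$, and at most once in each of them. The exchange occurs at the first $t\in\sigma_{n_k}\cap\,]s,s']$ for which there are an ordinary track $\alpha$, and a shelter $\beta$ of the word of the particle on $\alpha$, with
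$$U^\alpha_s\leq a',\qquad U_s^\beta\in\,]a,b[,\qquad|U^\alpha_t-U^\beta_t|\leq\gamma.$$
The particles on $\alpha$ and $\beta$ then exchange their tracks. Ties are broken by a fixed order on the pairs.

Choose one particle uniformly and independently of the tracks. Let $\tilde U_t$ be its position, and let $\tilde V_t$ be the value $V^\alpha_t$ of the track that it occupies before the possible exchange at time $t$. We use the filtration generated by this choice and by the filtrations of all tracks. The occupied track is adapted, so the martingale condition holds. Given all the tracks, it is uniformly distributed at each time, so the conditions on the laws hold. Hence $(\tilde U,\tilde V)$ is an $(\eps_k+\gamma\,\#\W_l)$-chain.

\smallskip
3. \emph{The law changes little.} A shelter of a word of length $j$ is used only in cells with $\#(R\cap[0,s])=j$. After its first use, it is occupied in these cells by a particle with that word. So all exchanges, except at most $LW$, are between two particles with the same word.

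Consider the list of the $N$ complete words, indexed by $R$, and introduce the exchanges one at a time in chronological order. An exchange between particles with the same word only permutes the list. Any other exchange modifies at most two entries. Hence (A) holds if $2LW/N\leq\eta$.

\smallskip
4. \emph{Few particles cross.} Fix $c=\,]s,s']\in\W_l$. A particle or a track \emph{crosses} if it is at most $a'$ at time $s$ and at least $b'$ at time $s'$. We define activity with the projection on $[a',b']$, and ``active'' alone means $d$-active on $c$. An inactive track that starts at or below $a'$ stays below $a'+d\leq a-2d$. An inactive track that starts in $]a,b[$ stays in $]a-d,b+d[$. Thus an exchange involves an active track, and no particle crosses if no track is active. We bound the probability that the chosen particle crosses by distinguishing cases and using \eqref{active}.

The event that two tracks are active has probability at most $N^2C_d^2\,m(c)^2+o(1)$. If the only active track is a shelter, at most three particles cross. This case contributes at most $3LWC_d\,m(c)/N+o(1)$.

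Suppose that the only active track $\alpha$ is ordinary. If an exchange occurs, the particle leaving $\alpha$ ends below $b+d$ and the particle entering $\alpha$ started above $a$, so no particle crosses. Hence we may assume that there is no exchange, that $\alpha$ crosses and that the chosen particle is on $\alpha$. The event that some word has no shelter in $]a,b[$ at time $s$ is independent of the ordinary tracks. It contributes at most $W(1-\rho)^LC_d\,m(c)+o(1)$. Outside this event, as there is no exchange, some shelter $\beta$ satisfies
\begin{equation}\label{avoid}
U^\beta_t\in\,]a-d,b+d[\quad\text{and}\quad|U^\alpha_t-U^\beta_t|>\gamma\qquad\text{for every }t\in[s,s'].
\end{equation}

Take $l'>l$. We call the crossing of $\alpha$ \emph{quick} if some cell $]r,r']\in\W_{l'}$ contained in $c$ satisfies $U^\alpha_r<a'+d$ and $U^\alpha_{r'}>b'-d$. Let $e_{l,l'}$ be the expected number, under $P$, of cells of $\W_l$ on which $X$ has a crossing that is not quick. These events are closed in $\R^\T$. So the crossings that are not quick contribute at most $e_{l,l'}+o(1)$ to the sum over $c$.

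Consider a quick crossing. Then $\alpha$ is $d$-active on $]r,r']$, and by \eqref{avoid} there is $t\in\sigma_{n_k}\cap[r,r'[$ with
$$U^\alpha_t<U^\beta_t-\gamma,\qquad U^\alpha_{t^+}>U^\beta_{t^+}+\gamma.$$
Outside an event of probability $o(1)$, all corrections on all tracks are smaller than $\gamma/4$. If $\beta$ were not $\gamma/4$-active on $]r,r']$, we would get $U^\alpha_t<V^\beta_{t^+}<V^\alpha_{t^+}$. Together with $U^\alpha_t<U^\beta_t$, this is excluded by (S3). So $\alpha$ is $d$-active and $\beta$ is $\gamma/4$-active on the same cell of $\W_{l'}$, and we can again use the independence of the tracks.

Altogether, the sum in (B) is at most
\begin{equation}\label{total}
C_d\,m([0,1])\Big(W(1-\rho)^L+\frac{3LW}N+\frac{C_dN^2}l+\frac{C_{\gamma/4}N^2}{l'}\Big)+e_{l,l'}+o(1).
\end{equation}

\smallskip
5. \emph{Choice of the parameters.} Let $Y_l$ be the number of cells of $\W_l$ on which $X$ crosses and that contain no time $t\notin\D$ with $X_{t-}<a'+d$ and $X_t>b'-d$. By \eqref{cover}, $\limsup_{l'}e_{l,l'}\leq\E_PY_l$.

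For every c\`adl\`ag path, $Y_l=0$ for large $l$. Otherwise a sequence of such cells would shrink to a time $t$. As the path has one-sided limits, these cells would eventually contain $t$, and $X_{t-}\leq a'$, $X_t\geq b'$. As they are light, $t\notin\D$, a contradiction. Moreover $Y_l$ is bounded by the number of upcrossings of $[a',b']$, which is integrable. Hence $\E_PY_l\to0$.

We choose $L$, then $N$, then $l\geq q$, so that $2LW/N\leq\eta$ and so that the first three terms of \eqref{total} and $\E_PY_l$ have sum less than $\eta/2$. These choices do not depend on $\gamma$. For every $\gamma$ we can then take $l'$, and finally $k$, so large that (B) holds. Letting $\gamma\to0$ and $k\to\infty$ in this way gives the required approximating sequence.
\end{proof}

\subsection{Convergence of the costs and conclusion}

\begin{pro}\label{lsc}
Let $U^k$ be an approximating sequence on the partitions $\sigma_{n_k}$ whose limit $P$ is skip-free. Then $\Gamma_{P^{\mu,\sigma_{n_k}}}\to\Gamma_P$, and $\law(U^k)\to P$ for the Skorokhod topology.
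\end{pro}
\begin{proof}
We write $\Lim$ for $\limsup_l\limsup_k$. For $t\in\sigma_{n_k}\setminus\{1\}$, we denote by $]s,s']$ the cell of $\tau_l$ containing $]t,t^+]$.

1. We claim that, for rational numbers $a<b$,
\begin{equation}\label{claim}
\Lim\sum_t\E[\Delta_t;\,U_s<a,\,U_t>b]=0.
\end{equation}
The sum equals $\int z\,\dd m$, where
$$z(r)=\E[\Delta_t;\,U_s<a,\,U_t>b]/\E\Delta_t\in[0,1]\qquad\text{for }r\in\,]t,t^+],$$
with $0/0=0$. Since $z\leq1$ and $m$ is finite, we may estimate this integral separately on the pieces of a countable partition of $[0,1]$.

Let $r\in\D$. For large $l$ and $k$ we have $r=t^+=s'$. By \eqref{active}, $\P(U_s<a,\,U_t>b)\leq C\,m(]s,r[)+o(1)$. The variables $\Delta_t\leq2|U_t|+2|V_r|$ are uniformly integrable, so $\Lim z(r)=0$.

Fix a rational $\eta>0$ and put $b_j=b+j\eta$. The complement of $\D$ is the disjoint union of the sets
$$E_j=\{r\notin\D:\mu_r(]b,b_j[)=0<\mu_r(]b,b_{j+1}[)\},\qquad j\geq0,$$
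and of $E_\infty=\{r\notin\D:\mu_r(]b,\infty[)=0\}$. By Lemma \ref{lusin}, $\int_{E_\infty}z\,\dd m=o(1)$. By the same lemma, for $r\in E_j$ outside a set of measure $o(1)$, the inequality $U_t>b$ implies $U_t\geq b_j$ almost surely.

In a cell $]s,s']$, let $T$ be the first time $t\geq s$ with $U_t\geq b_j$, or $s'$ if this is smaller. Put $H=\{U_s<a,\,U_T\geq b_j\}$. By \eqref{tele} and \eqref{tele2},
\begin{align*}
\sum_{s\leq t<s'}\E[\Delta_t;\,U_s<a,\,U_t\geq b_j]&\leq\E\big[|U_{s'}-U_T|;\,H\big]+o(1)\\
&=2\,\E\big[(U_{s'}-U_T)^+;\,H\big]+o(1)\\
&\leq2\,\E_P\big[(X_{s'}-b_j)^+;\,X_s\leq a\big]+o(1).
\end{align*}
There is $\kappa>0$ such that $B(x,y)\geq B(a,y)\geq\kappa(1+y-b)$ for $x\leq a$ and $y\geq b$. So the function $f(x,y)=\one_{x\leq a}(y-b_j)^+/B(x,y)$, taken to be zero on the diagonal, is bounded and upper semicontinuous.

Let $K\subseteq E_j$ be compact and let $K'$ be a closed neighbourhood of $K$. We sum the last estimate over the cells that meet $K$. Since $\Gamma_{P^{\tau_l}}\to\Gamma_P$, we obtain
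$$\Lim\int_Kz\,\dd m\leq2\limsup_l\int_{K'\times\R^2}f\,\dd\Gamma_{P^{\tau_l}}\leq2\int_{K'\times\R^2}f\,\dd\Gamma_P.$$
Let $K'$ decrease to $K$. As $P$ is skip-free, $\Gamma_P$-almost every $(r,x,y)$ with $r\in K$ and $x\leq a$ satisfies $y<b_{j+1}$, and hence $f(x,y)\leq\eta/\kappa$. By inner regularity, $\Lim\int_{E_j}z\,\dd m\leq2\eta\,m(E_j)/\kappa$. Summing over $j$ and letting $\eta\to0$ proves \eqref{claim}.

\smallskip
2. The function $\varphi_0$ is bounded, continuous and decreasing. So for every $\eta>0$ the set $\{\varphi_0(x)-\varphi_0(y)\geq\eta\}$ is covered by finitely many sets $\{x<a,\,y>b\}$ with rational $a<b$. Thus \eqref{claim} implies
\begin{equation}\label{pos}
\Lim\sum_t\E\big[(\varphi_0(U_s)-\varphi_0(U_t))^+\Delta_t\big]=0.
\end{equation}
Let $(\varphi,\psi)\in\Phi\times\Psi$. By the definition of a chain and by \eqref{tele},
\begin{align*}
J_{\varphi,\psi}(P^{\mu,\sigma_{n_k}})&=\sum_t\E\big[\varphi(t^+,U_t)B_\psi(U_t,V_{t^+})\big],\\
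J_{\varphi,\psi}(P^{\tau_l})&=\sum_t\E\big[\varphi(s',U_s)B_\psi(U_t,V_{t^+})\big]+o(1).
\end{align*}
We have $0\leq B_\psi\leq CB$ and
$$\varphi(s',U_s)-\varphi(t^+,U_t)\leq C|\tau_l|+C(\varphi_0(U_s)-\varphi_0(U_t))^+.$$
Since $J_{\varphi,\psi}(P^{\tau_l})\to J_{\varphi,\psi}(P)$, relation \eqref{pos} gives $J_{\varphi,\psi}(P)\leq\liminf_kJ_{\varphi,\psi}(P^{\mu,\sigma_{n_k}})$. Together with \eqref{upper} for $Q=P$ and Lemma \ref{cont}, this proves the first assertion.

\smallskip
3. For $(\varphi_0,\psi_0)$, the difference of the two sums above tends to zero as $k\to\infty$ and then $l\to\infty$. With \eqref{pos} we obtain
\begin{equation}\label{abs}
\Lim\sum_t\E\big[|\varphi_0(U_s)-\varphi_0(U_t)|\,\Delta_t\big]=0.
\end{equation}
Let $p$ be the projection on $[-M,M]$ and let $d>0$. In each cell, let $T$ be the first time with $|p(U_t)-p(U_s)|\geq2d$, and $T'$ the first later time with $|p(U_t)-p(U_T)|\geq d$. Both are set equal to $s'$ if there is no such time in the cell. For $T\leq t<T'$ the weight in \eqref{abs} has a positive lower bound depending only on $M$ and $d$. Hence \eqref{tele2} gives
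$$\Lim\sum_{\text{cells}}\P\big(|p(U_{T'})-p(U_T)|\geq d\big)=0.$$
In the last cell, $\Lim\P(T<1)=0$ by \eqref{active}, because $m(]s,1[)\to0$. By Doob's inequality, $U$ leaves $[-M,M]$ with probability $O(1/M)$.

Outside these events, use the piecewise affine time change that sends each $T$ to the end $s'$ of its cell. It shows that the Skorokhod distance between $U$ and its discretisation along $\tau_l$ is at most $\max(2d,|\tau_l|)$. The law of this discretisation tends to $P^{\tau_l}$ as $k\to\infty$, and $P^{\tau_l}\to P$. The second assertion follows from \cite[Theorem 3.2]{Bi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Baire's theorem and Proposition \ref{baire}, the set $\OO$ has a skip-free element $P^*$. By Proposition \ref{lsc} it is a curtain martingale, and (a) holds.

In (b), the implication from (i) to (ii) follows from \eqref{upper}, and (ii) clearly implies (iii). Let $P$ satisfy (iii) and put $D(\varphi,\psi)=J_{\varphi,\psi}(P)-J_{\varphi,\psi}(P^*)$. This form is bilinear and non-negative on $\Phi\times\Psi$, and $D(\varphi_0,\psi_0)=0$. Given $(\varphi,\psi)$, choose $C$ with $C\varphi_0-\varphi\in\Phi$ and $C\psi_0-\psi\in\Psi$. Then $0\leq D(\varphi,\psi)\leq C^2D(\varphi_0,\psi_0)=0$. By Lemma \ref{cont}, $\Gamma_P=\Gamma_{P^*}$. This proves (i), and also (c). Finally, (d) follows from Lemma \ref{cont}(c).
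\end{proof}

\section{Limit curtain processes, two counterexamples}\label{counter}

Both peacocks are carried by $[-3,0]$, so that the points $-3$ and $0$ are absorbing. To simplify the formulae, their marginals and the associated path measures have mass $2$. Division by $2$ does not change the transition kernels.

\subsection{A peacock without limit curtain process}

\begin{them}\label{empty}
There is a right-continuous peacock with compact support such that no sequence $P^{\mu,\sigma_n}$ with $|\sigma_n|\to0$ is tight on $D([0,1])$. In particular $\LIM([\mu])$ is empty.
\end{them}

In the example, a steady stream of mass leaves $-2$ and has to pass through a cloud of atoms near $-1$. At every step the cloud splits into clusters, each of which moves down by more than its width and is therefore reflected. The incoming mass only visits the ends of the clusters. As these ends have little mass, it crosses the cloud in a very short time.

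\subsubsection{Construction}
Put $\delta_k=10^{-10(k+1)}$, $\ell_0=1$, $\eps_k=\delta_k\ell_k$ and $\ell_{k+1}=\eps_k/100$. The \emph{generation} $k(r)$ of a dyadic number $r\in\,]0,1]$ is the least $k\geq0$ such that $4^kr$ is an integer. The function
$$\lambda_t=\exp\sum_{r\leq t}\eps_{k(r)}$$
is increasing and right-continuous, with values in $[1,1.01]$.

Let $\Omega$ be the set of sequences $\omega=(\omega_j)_{j\geq1}$ in $\{-1,0,1\}$ with finitely many non-zero terms. Let $|\omega|$ be the index of the last non-zero term, with $|0|=0$. We give $\omega$ the weight $4^{-|\omega|}/3$. Summing geometric series, we see that
\begin{itemize}
\item the total weight is $1$, and $\{|\omega|>n\}$ has weight less than $\eta_n=(3/4)^n$;
\item if $j\geq|\omega|$, the sequences that agree with $\omega$ up to index $j$ and are lexicographically greater have weight $4^{-j}/3$, and so do the smaller ones.
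\end{itemize}
Put $x_t(\omega)=\lambda_t(-1+\sum_j\omega_j\ell_j)$, which is increasing in $\omega$ for the lexicographic order, and
$$\mu_t=\frac t{36}\,\delta_{\{-3\}}+\Big(1-\frac t{24}\Big)\delta_{\{-2\}}+\sum_{\omega\in\Omega}\frac{4^{-|\omega|}}{3\lambda_t}\,\delta_{\{x_t(\omega)\}}+\Big(1-\frac1{\lambda_t}+\frac t{72}\Big)\delta_{\{0\}},$$
where $\delta_{\{x\}}$ is the Dirac mass at $x$. This is a right-continuous peacock. Indeed, mass leaves $-2$ for $\{-3,0\}$ with barycenter $-2$, and the atom at $x_s(\omega)$ can be sent to $\{x_t(\omega),0\}$ with barycenter $x_s(\omega)$.

Given $n$, we call the $3^n$ atoms with $|\omega|\leq n$ \emph{large} and the other atoms of the cloud \emph{small}. The \emph{order} of an interval $]s,t]$ is the least generation of its dyadic points.

\begin{lem}\label{step}
Let $]s,t]$ have order $k$ and length at most $4^{-n}$. Under $\curt(\mu_s,\mu_t)$, the point $-2$ receives mass only from $-2$, and a mass at least $(t-s)/72$ goes from $-2$ to the small atoms. The mass going from small atoms to large atoms is at most $28\cdot3^n\delta_k$.
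\end{lem}
\begin{proof}
1. Put $h=(t-s)/24$, $\delta=\delta_k$ and $\theta=\lambda_s/\lambda_t$. We have $t-s\leq4^{1-k}$, so that
\begin{equation}\label{hsmall}
h\leq4^{-\max(k,n)}/6.
\end{equation}
The interval contains at most three times of generation $k$, and $\sum_{j>k}4^j\eps_j\leq\eps_k$. Hence $\eps_k\leq\log(\lambda_t/\lambda_s)\leq4\eps_k$ and $\theta\geq1-4\delta$.

We group the atoms into clusters according to $(\omega_1,\ldots,\omega_k)$. Let $I_1,I_2,\ldots$ be their closed convex hulls at time $s$, from left to right, and let $I'_1,I'_2,\ldots$ be those at time $t$. These intervals have length at most $\eps_k/40$, and each atom moves down by a distance between $\eps_k/2$ and $9\eps_k/2$. Therefore $I'_i$ lies strictly to the left of $I_i$, and their union has diameter at most $5\eps_k$. This union is at distance at least $\ell_k/2$ from the rest of $\spt\mu_s\cup\spt\mu_t$. With $M_i=\mu_s(I_i)$ we have $\mu_t(I_i')=\theta M_i\geq4^{-k}/2$.

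2. Let $S_i$ be the shadow in $\mu_t$ of the part of $\mu_s$ to the left of $I_i$, and put $f_i=S_i([\min I_i',\infty[)$. By (S2), this mass is the leftmost part of $\mu_t$ on that half-line.

By (S1), the atom at $-3$ stays in place and the shadow of the atom at $-2$ contains the whole atom of $\mu_t$ at $-2$. The remaining mass $h$ goes to $\{-3\}\cup\,]-2,0]$ with barycenter $-2$. Thus $h/3\leq f_1\leq h$. By \eqref{hsmall}, every large atom has a mass greater than $h$ on each side within its cluster, at both times. So the mass $f_1$ lands on small atoms. This proves the first two assertions.

3. We prove by induction that $f_i\leq h+14\delta\sum_{j<i}M_j$. This bound implies $f_i\leq h+14\delta<\theta M_i$. For $q\leq M_i$, let $T_q$ be the shadow in $\mu_t-S_i$ of the leftmost part of mass $q$ of $\mu_s|_{I_i}$. It increases with $q$ by (S1).

Assume $q\leq\theta M_i-f_i$. By (S2), $T_q$ consists of the rightmost part of $\mu_t|_{I_i'}$ of some mass $q'\leq q$, and of a mass $q-q'$ lying at least $\ell_k/2$ to the right of $I_i$. Its barycenter is in $I_i$. Hence $(q-q')\ell_k/2\leq5\eps_kq$, that is
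\begin{equation}\label{mirror}
(1-10\delta)q\leq q'\leq q.
\end{equation}
It follows that
$$f_{i+1}\leq M_i-(1-10\delta)(\theta M_i-f_i)\leq f_i+14\delta M_i,$$
which completes the induction.

4. Let a large atom $\omega$ occupy the mass levels $]q_1,q_2]$ of $\mu_s|_{I_i}$, counted from the left. Its image under the curtain coupling is $T_{q_2}-T_{q_1}$. Let $\bar\omega$ be obtained by changing the signs of the terms of index greater than $k$. This atom is large, and it occupies the levels $]\theta q_1,\theta q_2]$ of $\mu_t|_{I_i'}$, counted from the right.

Since $q_2\leq M_i-h$, we have $q_2-18\delta\leq\theta M_i-f_i$. If $q_2-q_1>28\delta$, we apply \eqref{mirror} to $q_1$ and to $q_2-18\delta$. It shows that the image of $\omega$ contains the levels $]q_1,q_2-28\delta]$ counted from the right, and these belong to $\bar\omega$. In any case, each large atom sends all its mass to large atoms, except at most $28\delta$. The total mass of the large atoms does not increase, so they receive at most $28\cdot3^n\delta$ from elsewhere.
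\end{proof}

\begin{proof}[Proof of Theorem \ref{empty}]
Let $n$ be large and $|\sigma|\leq4^{-n}$. At most $4^k$ steps of $\sigma$ have order $k$, and the small atoms have total mass at most $\eta_n$. We use Lemma \ref{step} and the inequality $\min(x,y)\leq x^{1/10}y^{9/10}$. The paths of $P^{\mu,\sigma}$ that ever go from a small atom to a large one have mass at most
$$\sum_k4^k\min(28\cdot3^n\delta_k,\eta_n)\leq2\Big(\frac3{4^{9/10}}\Big)^n\sum_k4^k10^{-k-1}.$$
This tends to zero with $1/n$, because $4^{9/10}>3$. By Markov's inequality, the paths that spend a time at least $\sqrt{\eta_n}$ on small atoms have mass at most $\sqrt{\eta_n}$.

On the other hand, the paths that go from $-2$ to a small atom before time $1/2$ have mass at least $1/288$. Apart from the two exceptional sets, they reach $\{-3,0\}$ less than $\sqrt{\eta_n}$ later. So, for large $n$, a set of paths of mass at least $1/300$ has two jumps of size at least $1/2$ within a time $\sqrt{\eta_n}$. In a compact subset of $D([0,1])$ the times between such jumps have a positive lower bound. The theorem follows.
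\end{proof}

\subsection{A continuum of Markovian limit curtain processes}

\begin{them}\label{many}
There is a continuous peacock with compact support such that $\LIM([\mu])$ contains a continuum of Markov processes.
\end{them}

Here an atom moves down through a reservoir of mass at rest. Along some partitions, the mass that it meets is mixed into the atom. Along others, a positive proportion of this mass is expelled at once. As the peacock is continuous, the limits are also limits for the finite dimensional convergence.

\subsubsection{Construction}
Let $F$ be the Cantor function and $w=-1-F$. The \emph{blocks} of generation $j\geq0$ are the $2^j$ closed intervals of length $3^{-j}$ in the construction of the Cantor set. Their open middle thirds are the \emph{gaps} of generation $j$. For such a gap $G$, let $\Lambda_G$ be the symmetric tent function on $G$ of height $10^{-j-2}$, and let $\chi_G$ be a Bernoulli variable of parameter $2^{-j-3}$. These variables are independent. The path
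$$z=w+\sum_G\chi_G\Lambda_G$$
is continuous and of bounded variation. We write $\dd z=\dd z^+-\dd z^-$.

Given $z$, let $Z$ follow $z$ until it jumps, either to $-3$ at rate $\dd z^+/(z+3)$ or to $0$ at rate $\dd z^-/|z|$. It is a martingale. Since $\int\dd z^+\leq1/80$ and $\int\dd z^-/|z|=\log2+\int\dd z^+/|z|$, the conditional probability that $Z$ never jumps is at least $2/5$.

Let $Y_0$ be uniform on $[-2,-1]$. The process $Y$ stays at $Y_0$ until $w$ reaches this level, and then jumps to $\{-3,0\}$ with mean $Y_0$. It is also a martingale. Neither process jumps at a fixed time, so
$$\mu_t=\law(Y_t)+\law(Z_t)$$
is a continuous peacock. Besides atoms at $-3$ and $0$, the measure $\mu_t$ consists of
\begin{itemize}
\item the \emph{reservoir}, which is Lebesgue measure on $[-2,w(t)[$;
\item a \emph{main atom} at $w(t)$, of mass at least $1/3$;
\item if $t$ is in a gap $G$ of generation $j$, a \emph{side atom} at $w(t)+\Lambda_G(t)$, of mass between $2^{-j-3}/3$ and $2^{-j-3}$.
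\end{itemize}

For $\theta\in[0,1]$, let $\sigma_j^\theta$ consist of the endpoints of the blocks of generation $j$, the points that divide each gap of generation less than $j$ into $2^j$ equal parts, and the centres of the blocks of generation $j$ that are contained in $[0,\theta]$. The mesh tends to zero. The points of the first two kinds form a dense set $\mathbb S$, and each of them belongs to $\sigma_j^\theta$ for all large $j$.

\begin{proof}[Proof of Theorem \ref{many}]
1. \emph{Existence of limits.} In a step from $s$ to $t$, the part of the reservoir below $w(t)$ stays in place by (S1). The rest of the reservoir, which we call \emph{fresh}, goes to atoms of $\mu_t$, and so do the atoms of $\mu_s$. If $s$ and $t$ are in the same gap, the main atom has the same position and the same mass at both times. It then stays in place and receives nothing from the side atom.

Thus, until it jumps to $\{-3,0\}$, a path of the chain is the discretisation of a function $\min(X_0,w)+\sum_G\chi'_G\Lambda_G$ with $\chi'_G\in\{0,1\}$. These functions are equicontinuous. The final jump is unlikely to be close to time $0$ or $1$, because $t\mapsto\mu_t(\{-3,0\})$ is continuous. Hence $(P^{\mu,\sigma_j^\theta})_j$ is tight. We choose a limit point $P^\theta\in\LIM([\mu])$. It has no fixed time of discontinuity, so the finite dimensional marginals converge along the chosen subsequence.

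\smallskip
2. \emph{The limits are Markovian.} If $X_t\in\{-3,0\}$, the future is determined. If $X_t$ is in the reservoir, the past is determined. Indeed, the paths starting below $w(t)$ are constant up to time $t$, and they account for the whole reservoir. It remains to prove, for the main or the side atom $y$ of $\mu_t$, that
\begin{equation}\label{markov}
\mu_t(\{y\})\int_{\{X_t=y\}}HH'\,\dd P^\theta=\int_{\{X_t=y\}}H\,\dd P^\theta\int_{\{X_t=y\}}H'\,\dd P^\theta.
\end{equation}
Here $H$ and $H'$ are bounded continuous functions of finitely many coordinates, respectively strictly before and strictly after $t$.

If $t\in\mathbb S$, the chains satisfy \eqref{markov} for large $j$ and have the same marginal $\mu_t$ at time $t$. We approximate $\one_{\{y\}}$ in $L^1(\mu_t)$ by continuous functions and pass to the limit. For any other $t$, there are $t_i\in\mathbb S$ tending to $t$ and atoms $y_i\to y$ with $\mu_{t_i}(\{y_i\})\to\mu_t(\{y\})$. One takes endpoints of blocks if $t$ is in the Cantor set, and points of the same gap otherwise. As $X_{t_i}\to X_t$ almost surely, the upper limit of the events $\{X_{t_i}=y_i\}$ is contained in $\{X_t=y\}$. Their masses converge, so their indicators converge in $L^1$. This gives \eqref{markov} at time $t$.

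\smallskip
3. \emph{Blocks before $\theta$.} For a block $[s,t]$ of generation $i$, let $\Xi^\theta(s,t)$ be the $P^\theta$-mass of the paths that are in the reservoir at time $s$ and in $\{-3,0\}$ at time $t$. Since $s,t\in\mathbb S$, it is the limit of the same quantity for the chains, by the approximation used in step 2. We claim that
\begin{equation}\label{before}
\Xi^\theta(s,t)\geq2^{-i}/24\qquad\text{if }[s,t]\subseteq[0,\theta].
\end{equation}
Let $[r,r'']\subseteq[s,t]$ be a block of generation $j$ with centre $r'$. It consists of two steps of $\sigma_j^\theta$, each with fresh mass $h=2^{-j-1}$. The side atom at time $r'$ is at a point $y<w(r')+h/2$, and its mass is in $[h/12,h/4]$.

In the first step, the side atom is filled with fresh mass only. Suppose on the contrary that it receives mass from the main atom. By (S3), the fresh points $x>y$ then go to $\{y,0\}$, and they go to $y$ with probability $|x|/|y|\geq1/2$. They bring more than $h/4$ to $y$, which is too much.

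In the second step, the side atom goes entirely to $\{-3,0\}$. Suppose on the contrary that it sends mass to $y'=w(r'')$, and let $M$ be the mass of the main atom at time $r'$. By (S3), this atom and the fresh mass go to $\{y',0\}$. They bring at least $M|w(r')|/|y'|+h/2$ to $y'$. But $-Z$ is a non-negative martingale, so
$$\mu_{r''}(\{y'\})=\P(Z_{r''}=y')\leq M|w(r')|/|y'|+h/4,$$
a contradiction.

Thus each of the $2^{j-i}$ blocks $[r,r'']$ transfers a mass at least $h/12$ from the reservoir to $\{-3,0\}$. This proves \eqref{before}.

\smallskip
4. \emph{Blocks after $\theta$.} Let $\rho_i$ be the largest increase of $t\mapsto\mu_t(\{-3,0\})$ on a block of generation $i$, so that $\rho_i\to0$. We claim that
\begin{equation}\label{after}
\Xi^\theta(s,t)\leq3\rho_i2^{-i}\qquad\text{if }[s,t]\subseteq[\theta,1].
\end{equation}
A block $[r,r'']\subseteq[s,t]$ of generation $j\geq2$ is now a single step. Its fresh mass $2^{-j}$ cannot fill the main atom at time $r''$, which therefore receives mass from the main atom at time $r$. By (S3), a fresh point goes to $\{w(r''),0\}$, and it goes to $0$ with probability at most $2^{-j}$. The chain is Markovian and the main atom has mass at least $1/3$. So from this atom the chain reaches $\{-3,0\}$ by time $t$ with probability at most $3\rho_i$. The reservoir loses mass only in these steps, and it loses $2^{-i}$ in total during $[s,t]$. Letting $j\to\infty$ proves \eqref{after}.

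\smallskip
5. If $F(\theta)<F(\theta')$, the interval $[\theta,\theta']$ contains blocks of arbitrarily large generation. By \eqref{before} for $\theta'$ and \eqref{after} for $\theta$, we have $P^\theta\neq P^{\theta'}$.
\end{proof}

By Theorem \ref{main}(d), all the $P^\theta$ are curtain martingales. So the uniqueness of the characteristic measure cannot be improved to uniqueness in law, even among Markov processes.

\subsection{Open questions}
Our arguments leave two questions unanswered.
\begin{itemize}
\item Does every right-continuous peacock have a Markovian curtain martingale? The exchanges in Proposition \ref{baire} use the past of the particles.
\item Can $\LIM([\mu])$ be empty for a continuous peacock? The peacock of Theorem \ref{empty} has a dense set of discontinuities.
\end{itemize}

\end{document}
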